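\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Grb}{\overline{\mathrm{Gr}}}
\newcommand{\gs}{\mathfrak{g}[t]^\sigma}
\newcommand{\la}{\vec{\lambda}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A short proof of the Borel-Weil theorem for twisted global Demazure modules}
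\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Yu proved that twisted global Demazure modules are dual to spaces of sections on Beilinson-Drinfeld Schubert varieties, compatibly with factorization. We give a short proof of their theorem. Its only substantial input is the theorem of Kumar and Mathieu on individual affine Schubert varieties. The freeness of the modules, the flatness of the varieties and the existence of the level one line bundle are obtained in the course of the argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a complex simple group of adjoint type with Lie algebra $\mf g$, and let $\sigma$ be either the identity or a standard automorphism of $G$, of order $m$. By the work of Kumar and Mathieu \cite{Ku,Ma}, the Demazure module $D^\sigma(c,\bar\lambda)$ of the current algebra $\gs$ is dual to the space of sections of the level $c$ line bundle on an affine Schubert variety. Both sides of this duality can be spread out over $\A^n$. An $n$-tuple $\la$ of dominant coweights determines a Beilinson-Drinfeld (BD) Schubert variety $\Grb^{\la}_{\mc G,\A^n}$ of the parahoric group scheme $\mc G=\mathrm{Res}_{\A^1/\bar\A^1}(G\times\A^1)^\sigma$. It also determines a global Demazure module $\D^\sigma(c,\la)$, which carries an action of a weight algebra $\mc A\subseteq\C[\A^n]$.

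The following theorem is due to Hong-Yu \cite[Theorems 1.5 and 6.5]{HY}, who extended the work of Dumanski-Feigin-Finkelberg \cite{DFF} for $\sigma=1$. We prove it in Theorem \ref{thm_final}, where the compatibility is stated in full.

\begin{thm}\label{thm_main}
Let $\mc L$ be the level one line bundle on $\Grb^{\la}_{\mc G,\A^n}$. For every $c\geq 1$ there is an isomorphism of $(\gs,\C[\A^n])$-bimodules
\[
\D^\sigma(c,\la)\otimes_{\mc A}\C[\A^n]\simeq H^0\big(\Grb^{\la}_{\mc G,\A^n},\mc L^c\big)^\vee .
\]
The left side factorizes over every partition of $\{1,\dots,n\}$, and the isomorphism matches this with the factorization of $\mc L$.
\end{thm}

The proof in \cite{HY} studies the two sides separately. The algebraic side rests on the presentations and fusion product theorems of Fourier-Littelmann \cite{FL} and Kus-Venkatesh \cite{KV}. On the geometric side, flatness is deduced from Zhu's proof of the coherence conjecture \cite{Zhu14} by means of convolution varieties. The rigidified Picard group is then computed, and equivariant structures are built for the jet group and for $\mathbb G_m$. Finally the two sides are identified by induction on $n$, with separate arguments for $n=1$ and $n=2$. The proof in \cite{DFF} also uses fusion products and the flatness theorem.

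We use none of these results, and our argument is uniform in $n$ and in the type of $(G,\sigma)$. It compares the generic rank $r(c)$ of the global module with the dimension $d(c)$ of $D^\sigma(c,\bar\lambda)$, where $\lambda=\sum\lambda_i$. There are three steps.
\begin{enumerate}
\item An affine Schubert variety is normal, and its open orbit has a boundary of codimension at least two. Hence a Demazure module is universal among modules generated by an eigenvector of the stabilizer. These linear relations deform over $\mc A$, which gives $r(c)\leq d(c)$.
\item The Pl\"ucker vector of a lattice in the adjoint representation satisfies the same relations. Its tensor powers give $d(c)\leq r(c)$ for infinitely many $c$. Both functions are polynomials, so they are equal, and the global modules are free.
\item The duals of these free modules form a homogeneous coordinate ring of the BD Schubert variety, and $\mc L$ is its $\mc O(1)$. Factorization is the Chinese remainder theorem.
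\end{enumerate}

Several ideas are borrowed. That linear relations suffice to present these Demazure modules is known algebraically from Chari-Venkatesh \cite{CV} and Kus-Venkatesh \cite{KV}. Lemma \ref{lem_univ} is a geometric form of this fact, proved by Frobenius reciprocity and extension of sections. The comparison of generic and special fibers is the usual method for fusion products and global modules \cite{FL,DF}. The determinant bundle of the adjoint representation appears in \cite{Fa} and \cite[\S5.2]{HY}. The ring in step (3) was introduced for $\sigma=1$ in \cite[Theorems A and B]{DFF}, following a suggestion of Kato. Here we identify it first, and derive the geometry from it.

The paper \cite{HY} also contains results on general curves, on Picard groups, and on equivariance under the whole jet group. They are not part of Theorem \ref{thm_main}, and we do not reprove them.

\section{Affine Demazure modules of twisted current algebras}

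In this section, we state the facts about affine Schubert varieties that we take from the literature, and we deduce a universal property of Demazure modules.

\subsection{Notations}\label{sect_not}
Fix a maximal torus $T$ inside a Borel subgroup $B$ of $G$. Let $\mf h$ be the Lie algebra of $T$, let $\mf b^-$ be the opposite Borel subalgebra, and let $e_\alpha$ be root vectors. We regard coweights as elements of $\mf h$. The invariant form is normalized so that long roots have square length $2$. Thus
\begin{equation}\label{eq_killing}
\sum_\alpha\alpha(h)\alpha(h')=2\check h\,(h,h')\qquad(h,h'\in\mf h),
\end{equation}
where $\check h$ is the dual Coxeter number. For $x\in\mf g[t]$, we write $x_{\mf h}$ for its component in $\mf h[t]$.

The automorphism $\sigma$ preserves $B$ and $T$ and has order $m$. Put $\epsilon=e^{2\pi\mathrm i/m}$. If $\sigma\neq1$, then $G$ is simply-laced and $\sigma$ is standard in the sense of \cite[\S2.1]{BH}. This means that $\sigma$ is a diagram automorphism $\tau$, except in type $A_{2\ell}$, where $m=4$ and $\sigma=\tau\circ\Ad(\epsilon^{\check\omega_\ell+\check\omega_{\ell+1}})$. We let $\sigma(t)=\epsilon^{-1}t$ and abbreviate
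\[
\mf c=\gs=\{x\in\mf g[t]\mid x(\epsilon t)=\sigma(x(t))\}.
\]

The Lie algebra $\mf c$ is generated by the simple Lie algebra $\mf g^\sigma$ and one further Chevalley generator of the affine algebra, whose $\mf h^\sigma$-weight is nonzero \cite[Chapters 7 and 8]{Kac}. Hence $\mf c=[\mf c,\mf c]$. In particular, the radical $\mf u$ of $\mf c/t^{mk}\mf c$, which is its part of positive degree, acts nilpotently on every finite dimensional module. Every such module is therefore a rational module of the connected group $K=K_0\ltimes\exp\mf u$, where $K_0$ is the simply-connected group of $\mf g^\sigma$. We always take $k$ large enough for the modules and varieties at hand.

\subsection{Affine Schubert varieties}
Let $\mu$ be a dominant coweight, with image $\bar\mu$ in the coinvariants $X_*(T)_\sigma$. Let $y$ be the coset of $n^\mu=\prod_{j=0}^{m-1}\sigma^j(t^\mu)$ in the affine Grassmannian $G((t))^\sigma/G[[t]]^\sigma$. The affine Schubert variety $Y$ is the closure of the orbit $Y^\circ=G[[t]]^\sigma y=Ky$. It carries the $K$-linearized level one line bundle $\ms L$.

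\begin{thm}\label{thm_KM}
\begin{enumerate}
\item $Y$ is a normal projective variety, and $Y\setminus Y^\circ$ has codimension at least two.
\item $\ms L$ is ample, the ring $\bigoplus_{c\geq0}H^0(Y,\ms L^c)$ is generated in degree one, and $H^i(Y,\ms L^c)=0$ for $i>0$ and $c\geq0$.
\item $H^0(Y,\ms L^c)^*$ is the Demazure module $D^\sigma(c,\bar\mu)$. It is a graded $\mf c$-module, generated by the vector $v$ given by evaluation at $y$. The $\mf h^\sigma$-weight of $v$ is $-c(\mu,\cdot)$.
\end{enumerate}
\end{thm}

Apart from the codimension, this is the theorem of Kumar and Mathieu \cite[Theorem 8.2.2]{Ku}, \cite{Ma}. See \cite[\S9]{PR} and \cite[\S3]{BH} for the passage from Kac-Moody flag varieties to twisted affine Grassmannians. The orbits in $Y$ are indexed by classes $\bar\nu$ with $\bar\mu-\bar\nu$ in the image of the coroot lattice, and have dimension $2\langle\nu,\rho\rangle$ \cite[\S2.3]{BH}. So they all have even codimension.

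By (2) and (3), $\dim D^\sigma(c,\bar\mu)$ is a polynomial in $c$. We put $v$ in degree zero, and we write $D(c,\mu)$ when $\sigma=1$.

\subsection{A universal property}
The stabilizer of $y$ in $\mf c$ is
\[
\mf s_\mu=\mf c\cap\Ad(n^\mu)\mf g[[t]]=\Big(\mf b^-[t]\oplus\bigoplus_{\alpha>0}e_\alpha t^{d_\alpha}\C[t]\Big)^\sigma,\qquad d_\alpha=\sum_{j=0}^{m-1}\alpha(\sigma^j\mu).
\]
It preserves the line $\C v$, on which elements of positive degree or of nonzero weight must act by zero. Hence
\begin{equation}\label{eq_local}
xv=-c\,(\mu,x_{\mf h}(0))\,v\qquad(x\in\mf s_\mu).
\end{equation}

\begin{lem}\label{lem_univ}
Let $E$ be a finite dimensional module of $\mf c/t^{mk}\mf c$, and suppose that $\eta\in E$ satisfies the relations \eqref{eq_local}. Then there is a $\mf c$-linear map $D^\sigma(c,\bar\mu)\to E$ sending $v$ to $\eta$. The same holds for a finite direct sum of current algebras and the outer tensor product of their Demazure modules.
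\end{lem}

\begin{proof}
Let $S\subseteq K$ be the stabilizer of $y$. Loop rotation fixes $y$, so it contracts $S$ onto $S\cap K_0$. This group contains a Borel subgroup of $K_0$, so it is connected. Thus $S$ is connected, and it acts on $v$ and on $\eta$ by the same character.

The fiber of $\ms L^{-c}$ at $y$ is $\C v$. The rule $gv\mapsto g\eta$ therefore defines a $K$-equivariant map of bundles $\ms L^{-c}\to E\otimes\mc O$ on $Y^\circ=K/S$. It extends to $Y$ by Theorem \ref{thm_KM}(1). Dualizing and taking sections gives a $K$-linear map $E^*\to H^0(Y,\ms L^c)$, whose transpose sends $v$ to $\eta$. For a direct sum, apply the same argument to the product of the Schubert varieties.
\end{proof}

\section{Twisted global Demazure modules}

In this section, we write down the linear relations of the global Demazure module and apply Lemma \ref{lem_univ} to its generic fibers and to its special fiber.

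\subsection{Definitions and relations}
Fix dominant coweights $\la=(\lambda_1,\dots,\lambda_n)$, and put $\lambda=\sum\lambda_i$. From now on, $Y$ and $y$ refer to $\mu=\lambda$. The index $i$ runs over $1,\dots,n$ and the index $j$ over $0,\dots,m-1$. Set
\[
A=\C[z_1,\dots,z_n],\qquad \U_A=\U(\mf c)\otimes A,\qquad Q=\prod_i(t^m-z_i^m),
\]
with $\deg z_i=\deg t=1$. For an $A$-module $E$, we write $E^\vee=\mathrm{Hom}_A(E,A)$, and $E|_p$ for its fiber at $p\in\A^n$. Let $\Omega\subset\A^n$ be the open set where the $p_i^m$ are distinct and nonzero. For $c\geq1$, put
\[
r(c)=\prod_i\dim D(c,\lambda_i),\qquad d(c)=\dim D^\sigma(c,\bar\lambda).
\]

The graded $A$-module $V_c=\bigotimes_iD(c,\lambda_i)[z_i]$ is free of rank $r(c)$. An element $x(t)\in\mf g\otimes A[t]$ acts on it by the Leibniz rule, acting on the $i$-th factor through $x(t+z_i)$. Let $w_c\in V_c$ be the tensor product of the generators. An element $ht^k\in\mf h[t]^\sigma$ multiplies $w_c$ by $-c\sum_i(\lambda_i,h)z_i^k$. These polynomials generate a graded subalgebra $\mc A\subseteq A$, the \emph{weight algebra}. Let $\mc A_+$ be its part of positive degree.

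As in \cite[\S3.2]{HY}, the \emph{twisted global Demazure module} is
\[
\D_c=\D^\sigma(c,\la)=\U(\mf c)\,w_c\subseteq V_c .
\]
It is an $\mc A$-submodule, since $\mc Aw_c=\U(\mf h[t]^\sigma)w_c$. We also use its $A$-span $M_c=\U_Aw_c\subseteq V_c$.

For a root $\alpha$, put
\[
P_\alpha=\prod_{i,j}(t-\epsilon^jz_i)^{\alpha(\sigma^j\lambda_i)}.
\]
This is a monic polynomial in $t$ when $\alpha>0$, and $P_{-\alpha}=P_\alpha^{-1}$. Since $\sigma(P_\alpha)$ is a constant multiple of $P_{\sigma\alpha}$, we may define
\begin{equation}\label{eq_s}
\mf s=\Big(\mf b^-\otimes A[t]\oplus\bigoplus_{\alpha>0}e_\alpha P_\alpha A[t]\Big)^\sigma,\qquad
\chi(x)=-\sum_i(\lambda_i,x_{\mf h}(z_i)).
\end{equation}
Taking $\sigma$-invariants commutes with specialization, by averaging. In particular $\mf s$ specializes at the origin onto $\mf s_\lambda$, and $c\chi$ specializes to the character in \eqref{eq_local}.

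\begin{definition}
A \emph{pointed module of level $c$} is a pair $(E,\eta)$ with the following properties. The module $E$ is a graded $\U_A$-module, free of finite rank over $A$, and killed by $Q^k(\mf c\otimes A)$ for some $k$. The vector $\eta\in E$ has degree zero, and
\begin{equation}\label{eq_global}
x\eta=c\chi(x)\eta\qquad(x\in\mf s).
\end{equation}
We call $(E,\eta)$ \emph{full} if the map $D^\sigma(c,\bar\lambda)\to E|_0$, $v\mapsto\eta(0)$, of Lemma \ref{lem_univ} is injective.
\end{definition}

Levels add under tensor product over $A$. The pair $(V_c,w_c)$ is a pointed module of level $c$. Indeed, $t$ divides $Q(t+z_i)$, and $t^{\alpha(\lambda_i)}$ divides $P_\alpha(t+z_i)$ for $\alpha>0$, so we can apply \eqref{eq_local} to each factor.

\subsection{Generic fibers}

\begin{prop}\label{prop_generic}
The $A$-module $M_c$ has rank $r(c)$. For every pointed module $(E,\eta)$ of level $c$, there is a $\U_A$-linear map $M_c\to E$ sending $w_c$ to $\eta$. If $(E,\eta)$ is full, then $d(c)\leq r(c)$.
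\end{prop}

\begin{proof}
Let $p\in\Omega$. By the Chinese remainder theorem, $x\mapsto(x(t+p_i))_i$ gives an isomorphism
\[
\mf c/Q(t,p)^k\mf c\simeq\bigoplus_i\mf g[t]/t^k\mf g[t].
\]
So $V_c|_p$ is the outer tensor product of the $D(c,\lambda_i)$, and it is generated by $w_c(p)$. This gives the rank of $M_c$.

For $x\in\mf c$, the divisibility conditions in \eqref{eq_s} at the points $\epsilon^jp_i$ follow from those at the points $p_i$, by $\sigma$-invariance. Hence the image of $\mf s$ is the direct sum of the images of the untwisted stabilizers $\mf s_{\lambda_i}$, and $c\chi$ becomes the sum of their characters \eqref{eq_local}. Lemma \ref{lem_univ} now gives a map $V_c|_p\to E|_p$ with $w_c(p)\mapsto\eta(p)$. If $u\in\U_A$ kills $w_c$, then $u\eta$ vanishes at every $p\in\Omega$, so $u\eta=0$. This defines $M_c\to E$.

If $(E,\eta)$ is full, the image of this map contains $d(c)$ vectors that are linearly independent in $E|_0$. They are then linearly independent over $A$.
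\end{proof}

\subsection{The special fiber}

\begin{prop}\label{prop_special}
The $\mf c$-module $\bar\D=\D_c/\mc A_+\D_c$ is a quotient of $D^\sigma(c,\bar\lambda)$.
\end{prop}

\begin{proof}
Let $\alpha>0$, and define $h_\alpha\in\mf h$ by $(h_\alpha,\cdot)=\alpha$. The $k$-th power sum of the roots of $P_\alpha$ is
\[
\sum_{i,j}\alpha(\sigma^j\lambda_i)(\epsilon^jz_i)^k=\sum_i(\lambda_i,h)z_i^k,\qquad h=\sum_j\epsilon^{jk}\sigma^{-j}h_\alpha .
\]
It lies in $\mc A$, because $\sigma h=\epsilon^kh$. By Newton's identities, $P_\alpha\in\mc A[t]$.

We may thus replace $A$ by $\mc A$ in \eqref{eq_s}. This gives a subalgebra $\mf s_{\mc A}\subseteq\mf c\otimes\mc A$, on which $\chi$ takes values in $\mc A$, and whose reduction modulo $\mc A_+$ is $\mf s_\lambda$. Reducing the relations \eqref{eq_global} for $x\in\mf s_{\mc A}$, we find that the generator of $\bar\D$ satisfies \eqref{eq_local}.

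The graded pieces of $\bar\D$ are finite dimensional, so Lemma \ref{lem_univ} applies to each truncation $\bar\D/\bar\D_{\geq k}$. All truncations then have dimension at most $d(c)$, so $\bar\D$ equals one of them.
\end{proof}

\section{Beilinson-Drinfeld Schubert varieties}

In this section, we embed the BD Schubert variety into the projectivization of a pointed module, and we conclude that the global Demazure modules are free.

\subsection{Definitions}
For an $A$-algebra $A'$, put $\hat A'=\varprojlim A'[t]/(Q^k)$. The jet group scheme $J=L^+\mc G_{\A^n}$ is given by $J(A')=G(\hat A')^\sigma$. It is an inverse limit of smooth affine group schemes over $\A^n$. The BD Grassmannian $\Gr=\Gr_{\mc G,\A^n}$ is the sheaf quotient of $A'\mapsto G(\hat A'[Q^{-1}])^\sigma$ by $J$, and it is ind-projective over $\A^n$ \cite[\S3.1]{Zhu17}. The loop
\[
n_{\la}=\prod_{i,j}(\epsilon^{-j}t-z_i)^{\sigma^j\lambda_i}
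\]
defines a section $s:\A^n\to\Gr$. The BD Schubert variety
\[
X=\Grb^{\la}_{\mc G,\A^n}
\]
is the reduced closure of the $J$-orbit of $s$, as in \cite[\S4.2]{HY}. It is projective over $\A^n$.

By smoothness, the orbits $J|_p\cdot s(p)$ with $p\in\Omega$ are dense in $X$. For such $p$, the group $J|_p=\prod_iG[[t-p_i]]$ is connected, and $\mf c$ surjects onto the Lie algebra of each of its truncations. At the origin we have $s(0)=y$, so $Y$ is a closed subscheme of $X|_0$.

\subsection{The Pl\"ucker embedding}
We write $\PP(E)=\Proj\Sym E^\vee$ for the space of lines in $E$, and we put $c_0=2m\check h$.

\begin{prop}\label{prop_plucker}
There is a pointed module $(\Lambda,\omega)$ of level $c_0$, whose $\mf c$-action is the differential of a $J$-action, and a $J$-equivariant closed embedding $X\hookrightarrow\PP(\Lambda)$ sending $s$ to $[\omega]$. The pointed module $(\Lambda^{\otimes k},\omega^{\otimes k})$ is full for $k\gg0$.
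\end{prop}

\begin{proof}
Consider the lattices
\[
N_0=\mf g\otimes A[t],\qquad N=\Ad(n_{\la})N_0=\mf h\otimes A[t]\oplus\bigoplus_\alpha e_\alpha P_\alpha A[t].
\]
Choose an integer $b\geq1$ that bounds all $|\alpha(\lambda_i)|$. Then each $Q^bP_\alpha$ is a monic polynomial. Hence $N/Q^bN_0$ is a graded free direct summand, of some rank $a$, of the free $A$-module $F=Q^{-b}N_0/Q^bN_0$. Let $\Lambda=\bigwedge^aF$, with the action of $J$ induced by the adjoint action. Let $\omega$ be a homogeneous generator of $\bigwedge^a(N/Q^bN_0)$, and shift the grading so that $\omega$ has degree zero.

We check \eqref{eq_global}. An element $x\in\mf s=(N\cap N_0)^\sigma$ preserves the Lie algebra $N$, so it multiplies $\omega$ by its trace on $N/Q^bN_0$. Only $x_{\mf h}$ contributes to this trace. It acts on the $\alpha$-summand $A[t]/(Q^bP_\alpha^{-1})$ as multiplication by $\alpha(x_{\mf h}(t))$. Summing over the roots of $Q^bP_\alpha^{-1}$ and using \eqref{eq_killing}, we find that the trace is
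\[
\sum_\alpha\sum_{i,j}\big(b-\alpha(\sigma^j\lambda_i)\big)\,\alpha\big(x_{\mf h}(\epsilon^jz_i)\big)
=-2\check h\sum_{i,j}\big(\sigma^j\lambda_i,\sigma^jx_{\mf h}(z_i)\big)=c_0\chi(x).
\]

Next, the map $g\mapsto\Ad(g)(\mf g\otimes\hat A')$ from $\Gr$ to the space of lattices is a monomorphism. Indeed, $G$ is closed in $GL(\mf g)$ and $Q$ is not a zero divisor, so
\[
G(\hat A'[Q^{-1}])\cap GL(\mf g)(\hat A')=G(\hat A').
\]
The lattices between $Q^bN_0$ and $Q^{-b}N_0$ for which the corresponding summand of $F$ has rank $a$ form a closed $J$-stable subscheme of the space of lattices. It contains the image of $s$, hence that of $X$, and it embeds in $\PP(\Lambda)$ by Pl\"ucker coordinates. So $X\to\PP(\Lambda)$ is a proper monomorphism, that is, a closed embedding.

Finally, restrict to $Y\subseteq\PP(\Lambda|_0)$. The connected stabilizer of $y$ acts by the same character on the fibers of $\mc O(1)$ and $\ms L^{c_0}$. These bundles are therefore isomorphic on $Y^\circ$, and so on $Y$ by Theorem \ref{thm_KM}(1). The space $\U(\mf c)\,\omega(0)^{\otimes k}$ is spanned by the $K$-orbit of $\omega(0)^{\otimes k}$. Its dimension is thus the rank of the restriction map
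\[
\Sym^k(\Lambda|_0)^*\to H^0(Y,\ms L^{kc_0}).
\]
By Serre's theorem, this rank is $d(kc_0)$ for $k\gg0$.
\end{proof}

\subsection{Freeness of global Demazure modules}

\begin{thm}\label{thm_free}
For every $c\geq1$, we have $r(c)=d(c)$, and $\D_c$ is a graded free $\mc A$-module of this rank. Moreover,
\[
\D_c\otimes_{\mc A}A=M_c,\qquad M_c|_0=D^\sigma(c,\bar\lambda).
\]
\end{thm}

\begin{proof}
Lift a homogeneous basis of $\bar\D$ to $\D_c$. By the graded Nakayama lemma, the lifts generate $\D_c$ over $\mc A$, and hence $M_c$ over $A$. Propositions \ref{prop_generic} and \ref{prop_special} give
\[
r(c)\leq\dim\bar\D\leq d(c).
\]
By Propositions \ref{prop_generic} and \ref{prop_plucker}, we also have $d(kc_0)\leq r(kc_0)$ for $k\gg0$. So the polynomials $r$ and $d$ agree at infinitely many integers, and they are equal.

It follows that $\bar\D=D^\sigma(c,\bar\lambda)$, and that the number of our generators is the rank of $M_c$. They are therefore linearly independent over $A$. So they form a basis both of $\D_c$ over $\mc A$ and of $M_c$ over $A$.
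\end{proof}

\begin{remark}
The equality $r(c)=d(c)$ is known from the fusion product theorems \cite{FL,KV}. For $n=1$ it is also a case of the coherence conjecture \cite{PR,Zhu14}.
\end{remark}

\section{The Borel-Weil theorem}

In this section, we determine the homogeneous coordinate ring of $X$, identify the level one line bundle, and prove Theorem \ref{thm_main}.

We use cohomology and base change \cite[Theorem III.12.11]{Ha} in the following form. Suppose that $X$ is flat over $\A^n$, and let $\mc F$ be a line bundle on $X$. If $H^0(X,\mc F)\to H^0(X|_0,\mc F)$ is surjective, then $H^0(X,\mc F)$ is locally free near $0$, with fiber $H^0(X|_0,\mc F)$. The hypothesis holds when $H^1(X|_0,\mc F)=0$.

\subsection{The homogeneous coordinate ring}
By Theorem \ref{thm_free}, $(M_c,w_c)$ is a pointed module of level $c$. Put $M_0=A$ and $w_0=1$. Proposition \ref{prop_generic} gives $\U_A$-linear maps
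\[
M_{c+c'}\to M_c\otimes_AM_{c'},\qquad w_{c+c'}\mapsto w_c\otimes w_{c'}.
\]
They are coassociative and cocommutative, as one sees on the cyclic vectors. Their transposes make
\[
R=\bigoplus_{c\geq0}R_c,\qquad R_c=M_c^\vee,
\]
a commutative $A$-algebra, on which $\mf c$ acts by derivations. The grading of the $M_c$ gives $R$ a second grading.

\begin{thm}\label{thm_ring}
The algebra $R$ is generated by $R_1$, and there is a $\mf c$-equivariant isomorphism $X\simeq\Proj R$. The scheme $X$ is flat over $\A^n$, and $X|_0=Y$. The line bundle $\mc L=\mc O_{\Proj R}(1)$ satisfies
\[
\mc L|_Y\simeq\ms L,\qquad H^0(X,\mc L^c)=R_c\quad(c\geq0).
\]
\end{thm}

\begin{proof}
By Theorems \ref{thm_free} and \ref{thm_KM}(3), we have $R|_0=\bigoplus_cH^0(Y,\ms L^c)$. This is an equality of rings, since the transpose of multiplication of sections is also $\mf c$-linear and respects the cyclic vectors. By Theorem \ref{thm_KM}(2) and the graded Nakayama lemma, $R_1$ generates $R$.

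The transposes of the maps $M_{kc_0}\to\Lambda^{\otimes k}$, $w_{kc_0}\mapsto\omega^{\otimes k}$, form a $\mf c$-equivariant homomorphism of algebras
\[
\phi:\Sym\Lambda^\vee\to\bigoplus_{k\geq 0}R_{kc_0}.
\]
In large degrees $\phi$ is surjective at the origin, by fullness, and hence surjective by Nakayama. So $\phi$ embeds $\Proj R$ in $\PP(\Lambda)$.

A form $f$ of degree $k$ lies in $\ker\phi$ if and only if it kills $\U(\mf c)\,\omega(p)^{\otimes k}$ for every $p\in\Omega$. This space is spanned by the $J|_p$-orbit of $\omega(p)^{\otimes k}$. These orbits give a dense subset of the reduced scheme $X$. Thus $\ker\phi$ is the homogeneous ideal of $X$, and $X=\Proj R$.

Each $R_c$ is free over $A$, so $X$ is flat. Its fiber is $\Proj(R|_0)\simeq Y$, with $\mc O(1)=\ms L$. This isomorphism is the given inclusion $Y\subseteq X|_0$, because it is $K$-equivariant and sends $y$ to $[\omega(0)]$.

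The composite $R_c\to H^0(X,\mc L^c)\to H^0(Y,\ms L^c)$ is surjective. By base change, the finitely generated graded $A$-module $H^0(X,\mc L^c)$ is locally free near $0$, with fiber $R_c|_0$. The map $R_c\to H^0(X,\mc L^c)$ is then surjective by Nakayama. It is injective because $R_c$ is free of the same rank.
\end{proof}

Evaluation on the vectors $w_c$ is a multiplicative map $R\to A$. It defines the section $s$ and a trivialization of $s^*\mc L$. In this trivialization, $w_c\in H^0(X,\mc L^c)^\vee$ is restriction along $s$.

\subsection{The level one line bundle}
We say that a line bundle on $X$ has \emph{level one} if its restriction to $Y$ is $\ms L$. The bundle of \cite[\S5.3]{HY} has this property by construction. It is the pullback of the level one bundle of \cite{BH} from the moduli stack of torsors under the simply-connected group, translated by $n_{\la}$. The next proposition shows that it is our $\mc L$, with the same action of $\mf c$.

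\begin{prop}\label{prop_unique}
Every level one line bundle on $X$ is isomorphic to $\mc L$. The action of $\mf c$ on $X$ by vector fields has only one lift to $\mc L$.
\end{prop}

\begin{proof}
For a flat projective morphism, the locus of geometrically integral fibers is open \cite[Th\'eor\`eme 12.2.4]{EGA}. For $X$, this locus contains $0$. It is stable under dilations of $\A^n$, since the second grading of $R$ lifts them to $X$. So all fibers are integral.

Let $\mc F$ be a line bundle on $X$ which is trivial on $Y$. Since $H^1(Y,\mc O)=0$, a trivializing section on $Y$ lifts to $X$. By properness, the lift trivializes $\mc F$ over a neighborhood of $0$. By semicontinuity, both $\mc F$ and $\mc F^{-1}$ have a nonzero section on every fiber, so $\mc F$ is trivial on every fiber. By Grauert's theorem \cite[Corollary III.12.9]{Ha}, $\mc F$ is pulled back from $\A^n$, and hence trivial. This proves the first claim.

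Two lifts of the action differ by a linear map $\mf c\to H^0(X,\mc O)=A$. Our vector fields kill $A$, so this map vanishes on $[\mf c,\mf c]=\mf c$.
\end{proof}

\subsection{Factorization and the main theorem}
For $I\subseteq\{1,\dots,n\}$, a superscript $I$ marks the objects attached to $(\lambda_i)_{i\in I}$ and the variables $(z_i)_{i\in I}$. Let $\xi=(I_1,\dots,I_l)$ be a partition of $\{1,\dots,n\}$. Let $\A^n_\xi=\mathrm{Spec}\,A_\xi$ be the open set where $z_i^m\neq z_{i'}^m$ whenever $i$ and $i'$ lie in different parts. A subscript $\xi$ denotes restriction to $\A^n_\xi$.

The polynomials $Q^{I_a}$ are pairwise comaximal in $A_\xi[t^m]$. This gives the usual factorizations
\begin{equation}\label{eq_fact}
J_\xi\simeq\Big(\prod_aJ^{I_a}\Big)_\xi,\qquad \Gr_\xi\simeq\Big(\prod_a\Gr^{I_a}\Big)_\xi .
\end{equation}
They send $s$ to $(s^{I_a})_a$, because the factors of $n_{\la}$ with $i\notin I_a$ are regular along $Q^{I_a}=0$.

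\begin{thm}\label{thm_final}
Let $c\geq1$, and let $\xi$ be a partition of $\{1,\dots,n\}$.
\begin{enumerate}
\item There is an isomorphism of $(\gs,A)$-bimodules
\[
\Phi:\D^\sigma(c,\la)\otimes_{\mc A}A=M_c\xrightarrow{\ \sim\ }H^0(X,\mc L^c)^\vee,
\]
which sends $w_c$ to restriction along $s$.
\item There is an isomorphism of $(\gs,A_\xi)$-bimodules
\[
\psi_\xi:(M_c)_\xi\xrightarrow{\ \sim\ }\Big(\bigotimes_aM_c^{I_a}\Big)_\xi,\qquad w_c\mapsto\bigotimes_aw_c^{I_a}.
\]
\item The map \eqref{eq_fact} identifies $X_\xi$ with $(\prod_aX^{I_a})_\xi$. There is a unique isomorphism $\mc L_\xi\simeq(\boxtimes_a\mc L^{I_a})_\xi$ which respects the trivializations along $s$. If $f_\xi$ is the induced map on dual spaces of sections, then the following diagram commutes:
\[
\begin{CD}
(M_c)_\xi @>{\Phi}>> H^0(X_\xi,\mc L^c)^\vee\\
@V{\psi_\xi}VV @VV{f_\xi}V\\
\big(\bigotimes_aM_c^{I_a}\big)_\xi @>{\otimes_a\Phi^{I_a}}>> \big(\bigotimes_aH^0(X^{I_a},(\mc L^{I_a})^c)^\vee\big)_\xi .
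\end{CD}
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorems \ref{thm_free} and \ref{thm_ring}.

For part (2), both modules are submodules of $(V_c)_\xi=(\bigotimes_aV_c^{I_a})_\xi$. By the Chinese remainder theorem, the map
\[
\mf c\otimes A_\xi\to\bigoplus_a(\mf c\otimes A_\xi)\big/(Q^{I_a})^k(\mf c\otimes A_\xi)
\]
is surjective. For large $k$ the action factors through it, with the $a$-th summand acting on the $a$-th tensor factor. So the submodule generated by $\bigotimes_aw_c^{I_a}$ is the tensor product of the submodules generated by the $w_c^{I_a}$.

For part (3), the maps $\psi_\xi$ commute with the comultiplications, as one sees on the cyclic vectors. Their transposes therefore give an isomorphism of graded algebras
\[
R_\xi\simeq\bigoplus_{c\geq0}\Big(\bigotimes_aR_c^{I_a}\Big)_\xi .
\]
The right side is a Segre product. Taking $\Proj$ gives isomorphisms
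\[
X_\xi\simeq\Big(\prod_aX^{I_a}\Big)_\xi,\qquad \mc L_\xi\simeq(\boxtimes_a\mc L^{I_a})_\xi .
\]
They respect the sections $s$ and the trivializations along them, and the diagram commutes by construction.

The first isomorphism is $\mf c$-equivariant. Over $p\in\Omega$ it is thus equivariant for the connected group $J|_p$. So it agrees with \eqref{eq_fact} on the orbits $J|_p\cdot s(p)$, and hence on all of the reduced scheme $X_\xi$. The second isomorphism is unique because $H^0(X_\xi,\mc O)=A_\xi$.
\end{proof}

\begin{remark}
A factorization isomorphism of line bundles is determined only up to a unit of $A_\xi$, so the diagram requires a normalization. Translation by $n_{\la}$ carries the unit section of $\Gr$ to $s$. Our normalization is therefore the one obtained by translating the rigidified factorization of \cite[\S5]{HY} by $n_{\la}$.
\end{remark}

\end{document}
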